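# The core of an ideal via its blowup, and a combinatorial formula for monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of positive height and analytic spread $\ell$ in a local or graded Cohen–Macaulay ring. Suppose that $I$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. We show that the core of $I$ is determined by finitely many general minimal reductions, and by a single one if $I$ is monomial. This improves the main theorem of Fouli, Montaño, Polini and Ulrich, and both indices in the hypothesis are optimal. In characteristic zero we prove the formula $\operatorname{core}(I)=J^{n+1}:I^n$ conjectured by Corso, Polini and Ulrich, with no depth assumptions on the powers of $I$. For monomial ideals we obtain a combinatorial formula in terms of the Newton polyhedron, and we use it to prove the conjectured formula for the core of a lex-segment ideal.

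## 1. Introduction

An ideal $J\subseteq I$ is a *reduction* of $I$ if $I^{n+1}=JI^n$ for some $n$. The least such $n$ is $r_J(I)$, and in a local ring $r(I)$ is the minimum of $r_J(I)$ over minimal reductions $J$. The *core* of $I$ is the intersection of all its reductions.

The ideal $I$ satisfies $G_s$ if $I_{\mathfrak p}$ is generated by at most $\operatorname{ht}\mathfrak p$ elements for each prime $\mathfrak p\supseteq I$ of height less than $s$. A *geometric $i$-residual intersection* of $I$ is a proper ideal $K=(a_1,\dots,a_i):I$ with all $a_j\in I$, $\operatorname{ht}K\ge i$ and $\operatorname{ht}(I+K)>i$. One calls $I$ *weakly $s$-residually $S_2$* if $R/K$ satisfies $S_2$ for all such $K$ with $i\le s$. In a Cohen–Macaulay ring this is automatic for $s<\operatorname{ht}I$. In a polynomial ring, $\operatorname{mono}(K)$ denotes the largest monomial ideal contained in $K$.

### Previous results

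Write $g$ for the height and $\ell$ for the analytic spread of $I$.

1. Let $I\subset k[x_1,\dots,x_d]$ be a monomial ideal that satisfies $G_d$ and is weakly $(d-2)$-residually $S_2$ at the origin. Fouli, Montaño, Polini and Ulrich [FMPU, Theorem 4.7] proved that $\operatorname{core}(I)=\operatorname{mono}(K)$ for a general reduction $K$, extending the zero-dimensional case [PUV]. Their hypotheses force $\ell=d$ or $\operatorname{core}(I)=I$. They point out that a description of the core by Newton polyhedra is lacking even for zero-dimensional ideals.

2. In a local Cohen–Macaulay ring, Corso, Polini and Ulrich [CPU1, Theorem 4.5] proved that the core is a finite intersection of general minimal reductions if $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$. The graded analogue is asked in [FMPU, Question 3.14].

3. Under the hypotheses in 2, the formula $\operatorname{core}(I)=J^{r+1}:I^r$, for a minimal reduction $J$ and $r=r_J(I)$, is part of [CPU2, Conjecture 5.1]. In characteristic zero, following work of Hyry and Smith [HS], it was proved for $\ell=g$ by Huneke and Trung [HT]. Polini and Ulrich [PU] proved it for ideals satisfying $G_\ell$ in Gorenstein rings, assuming $g>0$ and $\operatorname{depth}R/I^j\ge\dim R/I-j+1$ for $1\le j\le\ell-g$. For positive characteristic, where it can fail, see [PU, FPU].

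### New results

Throughout, $R$ is a Cohen–Macaulay ring of one of two kinds:

* a local ring with maximal ideal $\mathfrak m$ and infinite residue field $k$;
* a finitely generated positively graded algebra over an infinite field $k=R_0$, with homogeneous maximal ideal $\mathfrak m$.

The ideal $I=(f_1,\dots,f_\mu)\subseteq\mathfrak m$ has positive height and is homogeneous in the graded case. We put $\ell=\ell(I_{\mathfrak m})$.

For an $\ell\times\mu$ matrix $\lambda$, let $J_\lambda$ be generated by the $\ell$ elements $\sum_j\lambda_{ij}f_j$. A *general* $\lambda$ has entries in $k$ (graded case) or $R$ (local case), with residues in a suitable dense open set. Our hypothesis is

$$I_{\mathfrak m}\text{ satisfies }G_\ell\text{ and is weakly }(\ell-2)\text{-residually }S_2.\tag{$*$}$$

**Theorem A.** *Assume $(*)$.*

1. *There is an $N$ such that $\operatorname{core}(I)=\bigcap_{i=1}^N(J_{\lambda_i}R_{\mathfrak m}\cap R)$ for general $\lambda_1,\dots,\lambda_N$.*
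2. *If $I$ is a monomial ideal in $R=k[x_1,\dots,x_d]$, then $\operatorname{core}(I)=\operatorname{mono}(J_\lambda R_{\mathfrak m}\cap R)$ for general $\lambda$.*

Part 2 replaces $d$ by $\ell$ in [FMPU, Theorem 4.7]. (For $\ell=d$, the reduction $K$ used there satisfies $K_{\mathfrak m}=J_\lambda R_{\mathfrak m}$.) Part 1 replaces $\ell-1$ by $\ell-2$ in [CPU1, Theorem 4.5] for ideals of positive height. For instance, it applies to every generic complete intersection with $\ell=g+1$, whatever its depth. If the $f_j$ are forms of one degree, then $J_\lambda R_{\mathfrak m}\cap R=J_\lambda$, so part 1 answers [FMPU, Question 3.14] affirmatively.

Neither index in $(*)$ can be lowered, because part 2 fails in [FMPU, Examples 4.8 and 4.9]. The first example has $g=2$ and $\ell=3$, so it satisfies $G_{\ell-1}$ and is weakly $(\ell-2)$-residually $S_2$. The second satisfies $G_\ell$ and has $g=3$ and $\ell=5$, so it is weakly $(\ell-3)$-residually $S_2$.

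Let $B=R[It]$, and let $H_n$ be the component of $t$-degree $n$ of $H=H^\ell_{B_+}(B)$.

**Theorem B.** *Assume $(*)$, and that $\operatorname{char}k=0$ or $\operatorname{char}k>r(I_{\mathfrak m})$. For every minimal reduction $J$ of $I_{\mathfrak m}$ and every $n\ge r_J(I_{\mathfrak m})$,*
$$\operatorname{core}(I)=\{f\in I: ft\cdot H_{-\ell}=0\}=(J^{n+1}:I_{\mathfrak m}^n)\cap R .$$

In characteristic zero and positive height, this proves the conjectured colon formula under a weaker hypothesis than was conjectured. We do not address the two product expressions for the core that also appear in [CPU2, Conjecture 5.1].

Now let $I$ be a monomial ideal. Put $\mathcal A=\{v\in\mathbb N^d:x^v\in I\}$, and let $P=\operatorname{conv}\mathcal A$ be the Newton polyhedron. For each nonempty face $F$ of $P$, set
$$\Sigma=\{(v,n)\in\mathbb N^{d+1}:x^v\in I^n\},\qquad \Sigma_F=\Sigma+\mathbb Z\{(a,1):a\in\mathcal A\cap F\}.$$
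Let $\Delta(w,n)$ be the polyhedral complex of the compact faces $F$ with $(w,n)\notin\Sigma_F$. Finally, put
$$\begin{aligned}\Omega_n&=\{u\in\mathbb Z^d:(-u,-n)\notin\Sigma_G\text{ for every facet }G\},\\ \Omega_n^\circ&=\{u\in\mathbb Z^d:(-u,-n)\notin\Sigma_G\text{ for every noncompact facet }G\}.\end{aligned}$$

**Theorem C.** *Let $I$ be a monomial ideal with $\ell\ge2$ that satisfies the hypotheses of Theorem B, and let $x^v\in I$.*

1. *One has $x^v\in\operatorname{core}(I)$ if and only if, for every $w\in\mathbb Z^d$, the restriction map*
$$\widetilde H^{\ell-2}(\Delta(w,-\ell);k)\longrightarrow\widetilde H^{\ell-2}(\Delta(w+v,1-\ell);k)$$
*is zero.*
2. *If $\ell=d$, then $x^v\in\operatorname{core}(I)$ if and only if $v+\Omega^\circ_{d-1}\subseteq\Omega_d$.*

Corollary 5.2 gives simpler forms for zero-dimensional ideals and for normal ideals. Theorem C also settles [FMPU, Conjecture 6.1].

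**Theorem D.** *Let $\operatorname{char}k=0$, and let $L\subset k[x_1,\dots,x_d]$ be a lex-segment ideal of height $g\ge2$ generated in degree $\delta\ge2$. Then*
$$\operatorname{core}(L)=L\,\mathfrak m^{d(\delta-2)+g-\delta+1}.$$

The inclusion $\supseteq$ is [FMPU, Theorem 6.9]. Equality was known for $\delta=2$ [Sm] and for $g=d$ [CPU2]. In [FMPU] it is proved for $g=d-1$ and for two extremal families, and checked by computer in further cases.

Section 7 shows that the formula proposed in [FMPU, Conjecture 5.5] for ideals without residual hypotheses is false.

**Method.** We prove a vanishing theorem on an open part of the blowup. It shows that an element of $I$ lies in a minimal reduction exactly when it kills a certain Čech class. This class depends algebraically on the reduction and lies in a module that does not depend on it.

Several ingredients have precedents. Koszul complexes on blowups are familiar from Briançon–Skoda theorems [Li], and Hyry and Smith [HS] applied the cohomology of blowups to cores. Generic reductions come from [RS, CPU1]. As in [PU], the characteristic enters through the generation of $I^n$ by $n$-th powers.

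## 2. A vanishing theorem

We assume $(*)$ in Sections 2–5. Let $\pi:X=\operatorname{Proj}B\to\operatorname{Spec}R$ be the blowup and $D$ its exceptional Cartier divisor. A subscript $\mathfrak p$ or $S$ denotes base change to $R_{\mathfrak p}$ or $S$. Elements $a_i\in I$ generate a reduction if and only if the sections $a_it$ of $\mathcal O_X(1)$ have no common zero.

**Lemma 2.1.** *Let $\mathfrak p\subseteq\mathfrak m$ be a prime of height less than $\ell$. Then $I_{\mathfrak p}$ has no proper reduction, $H^0(X_{\mathfrak p},\mathcal O)=R_{\mathfrak p}$, and $H^j(X_{\mathfrak p},\mathcal O(-j))=0$ for $j\ge1$.*

*Proof.* We may assume $I\subseteq\mathfrak p$. Then $I_{\mathfrak p}$ needs fewer than $\ell$ generators. Under $(*)$ it is therefore generated by a $d$-sequence and has no proper reduction; see [CEU, Corollary 3.6(b)] and [CPU1, Lemma 2.1(e) and its proof].

The Rees algebra of an ideal generated by a $d$-sequence has regularity zero [Tr, Corollary 5.2]. Thus $H^i_{B_+}(B_{\mathfrak p})_n=0$ for $n>-i$. Also $H^0_{B_+}(B)=0$, since $I$ contains a nonzerodivisor. The comparison between local and sheaf cohomology gives the assertions. ∎

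Suppose $\ell\ge2$. Let $Z$ be the union of $\{\mathfrak m\}$ with the supports of the finite $R$-modules
$$H^0(X,\mathcal O)/R\qquad\text{and}\qquad H^j(X,\mathcal O(-j))\quad(1\le j\le\ell-2).$$
This set is closed, and its ideal $\mathfrak z$ is homogeneous in the graded case. By Lemma 2.1, every prime in $Z$ has height at least $\ell$. Put $U=\operatorname{Spec}R\setminus Z$ and $Y=\pi^{-1}(U)$.

**Theorem 2.2.** *One has $H^0(Y,\mathcal O)=R$ and $H^j(Y,\mathcal O(-j))=0$ for $1\le j\le\ell-2$.*

*Proof.* These cohomology modules commute with localization, and in the graded case they are graded. So we may assume that $R$ is local.

For $a_1,\dots,a_i\in I$, let $Y_q\subseteq Y$ be the zero scheme of $a_1t,\dots,a_qt$, with $Y_0=Y$. Call the sequence *admissible* if each $a_qt$ is a regular section on both $Y_{q-1}$ and $Y_{q-1}\cap D$. In that case, at each point of $Y_i\cap D$, local equations of $D,a_1t,\dots,a_it$ form a regular sequence. Permuting it shows that the local equation of $D$ is a nonzerodivisor on $Y_i$.

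*Step 1. For every $N$, each admissible sequence can be extended by an element of $\mathfrak z^NI$.*

The elements of $\mathfrak z^NI$ generate $\mathcal O(1)$ on $Y$. So for each of the finitely many associated points of $Y_i$ and $Y_i\cap D$, the elements whose section vanishes there form a proper submodule of $\mathfrak z^NI$. Since $k$ is infinite, a finite $R$-module is not a finite union of proper submodules. This proves Step 1.

For an admissible sequence, the Koszul complex resolves $\mathcal O_{Y_i}$, and its $q$-th term is a sum of copies of $\mathcal O_Y(-q)$. By the definition of $U$, it follows that for $\mathfrak p\in U$,

$$R_{\mathfrak p}\to H^0(Y_i,\mathcal O)_{\mathfrak p}\ \text{ is surjective if } i\le\ell-2,\tag{1}$$

$$H^j(Y_i,\mathcal O(-j))_{\mathfrak p}=0\ \text{ if } j\ge1\text{ and } i+j\le\ell-2.\tag{2}$$

*Step 2. For an admissible sequence of length $i\le\ell-2$, put $\mathfrak a=(a_1,\dots,a_i)$ and $Q=\mathfrak a:I^\infty$. Then $H^0(Y_i,\mathcal O)=R/Q$.*

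A function vanishes on $Y_i$ if and only if it vanishes on $Y_i\setminus D$, which is the part of $\operatorname{Spec}(R/\mathfrak a)$ in $U\setminus V(I)$. Together with (1), this shows that $\pi_*\mathcal O_{Y_i}$ is the sheaf on $U$ associated with $R/Q$. So we may assume $Q\ne R$, and it suffices to show that $R/Q$ has depth at least two at every point of $Z\cap V(Q)$.

We claim that $K=\mathfrak a:I$ is a geometric $i$-residual intersection. It is proper, since $K\subseteq Q$. Let $\mathfrak p\supseteq K$ be a prime of height at most $i$. Then $\mathfrak p\in U$.

Suppose $\mathfrak p\supseteq I$. At a point of $Y_i$ over $\mathfrak p$, the local ring of $X$ would contain a regular sequence of length $i+1$, whereas $\dim X_{\mathfrak p}\le i$. So there is no such point, and by properness $\mathfrak a_{\mathfrak p}$ is a reduction of $I_{\mathfrak p}$. Lemma 2.1 gives $\mathfrak a_{\mathfrak p}=I_{\mathfrak p}$, contradicting $\mathfrak p\supseteq K$.

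Hence $\mathfrak p\not\supseteq I$. Then $a_1,\dots,a_i$ is a regular sequence in $\mathfrak pR_{\mathfrak p}$, so $\operatorname{ht}\mathfrak p=i$. This proves the claim.

By $(*)$, the ring $R/K$ satisfies $S_2$. It therefore has no embedded primes and, being local and catenary, is equidimensional [EGA, 5.10.9]. Since $K:I^\infty=Q\neq R$, some minimal prime of $K$ does not contain $I$. That prime is minimal over $\mathfrak a$, so it has height $i$. Thus all associated primes of $K$ have height $i$. None of them contains $I$, so $Q=K$.

At a point of $Z\cap V(K)$, the $S_2$ ring $R/K$ has dimension at least $\ell-i\ge2$, and hence depth at least two. This proves Step 2. The case $i=0$ gives $H^0(Y,\mathcal O)=R$.

*Step 3. If $j\ge1$ and $i+j\le\ell-2$, then $H^j(Y_i,\mathcal O(-j))=0$ for every admissible sequence of length $i$.*

We use induction on $j$. Let $\theta\in H^j(Y_i,\mathcal O(-j))$. By (2), $\mathfrak z^N\theta=0$ for some $N$. Extend the sequence by an element $a_{i+1}\in\mathfrak z^NI$, so that $a_{i+1}t\cdot\theta=0$. The exact sequence
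$$0\to\mathcal O_{Y_i}(-j)\xrightarrow{\,a_{i+1}t\,}\mathcal O_{Y_i}(1-j)\to\mathcal O_{Y_{i+1}}(1-j)\to0$$
shows that $\theta$ lies in the image of the connecting map from $H^{j-1}(Y_{i+1},\mathcal O(1-j))$.

For $j\ge2$ that module is zero by induction. For $j=1$ the connecting map is zero, because $R\to H^0(Y_{i+1},\mathcal O)$ is surjective by Step 2. So $\theta=0$. Taking $i=0$ finishes the proof. ∎

## 3. A membership criterion

Let $S$ be a Noetherian flat $R$-algebra, and let $a=(a_1,\dots,a_\ell)$ generate a reduction $J$ of $IS$. The Čech complex on $a_1t,\dots,a_\ell t$ computes $H\otimes_RS$. Thus $H_{-\ell}\otimes S$ is generated by the classes
$$[c;\alpha]=\left[\frac{c\,t^{|\alpha|}}{\prod_i(a_it)^{\alpha_i+1}}\right],\qquad\alpha\in\mathbb N^\ell,\quad c\in I^{|\alpha|}S.$$
The class $[a_ic;\alpha]$ equals $[c;\alpha-e_i]$ if $\alpha_i>0$, and is zero if $\alpha_i=0$. Consequently,

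$$\text{for each }n\ge r_J(IS),\text{ the classes with }|\alpha|=n\text{ generate }H_{-\ell}\otimes S.\tag{3}$$

Put $\xi(a)=[1;0]$. By naturality of Čech cohomology, $\xi(a)$ is compatible with every homomorphism between flat $R$-algebras. For $\ell\ge2$ we identify $H_q\otimes S$ with $H^{\ell-1}(X_S,\mathcal O(q))$.

**Proposition 3.1.** *Let $n\ge r_J(IS)$.*

1. *An element $f\in IS$ lies in $J$ if and only if $ft\cdot\xi(a)=0$.*
2. *One has $J^{n+1}:I^nS=\{f\in IS: ft\cdot(H_{-\ell}\otimes S)=0\}$.*
3. *Let $\ell\ge2$ and $f\in IS$. If $ft\cdot(H_{-\ell}\otimes S)$ restricts to zero on $Y_S$, then it is zero.*

*Proof.* If $\ell=1$, then $a_1$ is a nonzerodivisor and $H\otimes S=(B_S)_{a_1t}/B_S$. So $ft\cdot[c;m]=0$ exactly when $fc\in a_1^{m+1}S$. Also $J^{n+1}:I^nS\subseteq J$. Parts 1 and 2 follow, using (3).

Let $\ell\ge2$. The sections $a_it$ define a morphism $X_S\to\mathbb P^{\ell-1}_{\mathbb Z}$. For $m\ge0$, the linear (Eagon–Northcott) resolution of $(T_1,\dots,T_\ell)^{m+1}$ gives an exact complex of vector bundles on $\mathbb P^{\ell-1}_{\mathbb Z}$. It is locally split, so it pulls back to an exact complex on $X_S$:

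$$0\to\mathcal O(-m-\ell)^{\beta_\ell}\to\cdots\to\mathcal O(-m-1)^{\beta_1}\to\mathcal O\to0.\tag{4}$$

The iterated connecting homomorphisms
$$\partial_m:H^0(X_S,\mathcal O(q))\longrightarrow(H_{q-m-\ell}\otimes S)^{\beta_\ell}$$
commute with multiplication by global sections of $\mathcal O(1)$ and with restriction to $Y_S$.

We have $\partial_0(1)=\pm\xi(a)$. Indeed, on $\mathbb P^{\ell-1}_{\mathbb Z}$ the sheaves $\mathcal O(-1),\dots,\mathcal O(1-\ell)$ have no cohomology. There $\partial_0$ is therefore an isomorphism $\mathbb Z\to\mathbb Z\cdot[1/(T_1\cdots T_\ell)]$, and we pull back.

*Claim. If $s\in H^0(X_S,\mathcal O(m+1))$ and $\partial_m(s)$ restricts to zero on $Y_S$, then $s\in J^{m+1}t^{m+1}$.*

Twist (4) by $m+1$, restrict to $Y_S$, and break the result into short exact sequences:
$$0\to\mathcal E_1\to\mathcal O^{\beta_1}\to\mathcal O(m+1)\to0,$$
$$0\to\mathcal E_{j+1}\to\mathcal O(-j)^{\beta_{j+1}}\to\mathcal E_j\to0\qquad(1\le j\le\ell-2).$$
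By Theorem 2.2 and flat base change, the maps $H^j(Y_S,\mathcal E_j)\to H^{j+1}(Y_S,\mathcal E_{j+1})$ are injective. Hence $s$ maps to zero in $H^1(Y_S,\mathcal E_1)$, and so it lifts to $H^0(Y_S,\mathcal O)^{\beta_1}=S^{\beta_1}$. Thus $s$ agrees on $Y_S$ with an element of $J^{m+1}t^{m+1}$.

The ideal $\mathfrak z$ contains a nonzerodivisor of $R$, which remains a nonzerodivisor on $\mathcal O_{X_S}$. So the two sections agree on $X_S$. This proves the claim.

For part 1, each $a_it$ kills $\xi(a)$. The converse is the claim with $m=0$.

Next let $f\in IS$, and suppose that $ft\cdot(H_{-\ell}\otimes S)$ restricts to zero on $Y_S$. For $c\in I^nS$ we have
$$\partial_n(fct^{n+1})=ft\cdot\partial_n(ct^n),\qquad\partial_n(ct^n)\in(H_{-\ell}\otimes S)^{\beta_\ell}.$$
The claim gives $fc\in J^{n+1}$. Hence $f\in J^{n+1}:I^nS$.

Conversely, let $f\in J^{n+1}:I^nS$. On the chart $D_+(a_it)$ the fraction $f/a_i=fa_i^n/a_i^{n+1}$ is regular, so $ft$ is a global section of $\mathcal O(1)$. If $|\alpha|=n$, every monomial of degree $n+1$ in $a_1,\dots,a_\ell$ is divisible by some $a_i^{\alpha_i+1}$. Therefore $ft$ kills every $[c;\alpha]$ with $|\alpha|=n$, and by (3) it kills $H_{-\ell}\otimes S$. In particular $\partial_0(ft)=0$, so the claim gives $f\in J\subseteq IS$. This proves parts 2 and 3. ∎

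## 4. Proofs of Theorems A and B

The $R$-module $H_{1-\ell}$ is finite, and it is graded in the graded case. So its associated primes lie in $\mathfrak m$, and it embeds in its localization at $\mathfrak m$. Likewise $I_{\mathfrak m}\cap R=I$. Moreover $\ell(I_{\mathfrak p})\le\ell$ for all primes $\mathfrak p\supseteq I$, because the locus where the fibers of $\pi$ have dimension at least $\ell$ is closed, is homogeneous in the graded case, and misses $\mathfrak m$.

Let $z=(z_{ij})$ be an $\ell\times\mu$ matrix of variables, and put $b_i=\sum_jz_{ij}f_j$. Let $W\subseteq\operatorname{Spec}R[z]$ be the open set over which the sections $b_it$ have no common zero. For a Noetherian flat $R$-algebra $S$ and a matrix $\lambda$ over $S$, the ideal $J_\lambda$ is a reduction of $IS$ exactly when $z\mapsto\lambda$ maps $\operatorname{Spec}S$ into $W$.

Since $I_{\mathfrak m}$ has an $\ell$-generated reduction, $W$ meets the fiber over $\mathfrak m$, and so it contains the point $\mathfrak mR[z]$. Choose $h\notin\mathfrak mR[z]$ with $\operatorname{Spec}R[z]_h\subseteq W$. After replacing $h$ by a power, we can write
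$$\xi(b)=\eta/h,\qquad\eta\in H_{-\ell}[z].$$
Define
$$C=\{f\in I:ft\cdot\eta=0\text{ in }H_{1-\ell}[z]\}.$$
If $\lambda$ is a matrix over $R$ with $h(\lambda)\notin\mathfrak m$, then Proposition 3.1(1), applied over $R_{\mathfrak m}$, gives

$$J_\lambda R_{\mathfrak m}\cap R=\{f\in I:ft\cdot\eta(\lambda)=0\}.\tag{5}$$

For such $\lambda$, each $J_\lambda+\mathfrak m^qI$ is a reduction of $I$, as one checks locally. Krull's intersection theorem then gives

$$\operatorname{core}(I)\subseteq J_\lambda R_{\mathfrak m}\cap R.\tag{6}$$

**Lemma 4.1.** *For every Noetherian flat $R$-algebra $S$, every reduction of $IS$ contains $CS$. In particular, $C\subseteq\operatorname{core}(I)$.*

*Proof.* The associated primes of $H_{1-\ell}[z]$ are extended from primes contained in $\mathfrak m$. So $h$ is a nonzerodivisor on this module.

Let $f\in C$ and $\mathfrak q\in W$. The class $ft\cdot\xi(b)\in H_{1-\ell}[z]_{\mathfrak q}$ vanishes after inverting $h$, so it is zero. By Proposition 3.1(1),

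$$f\in(b_1,\dots,b_\ell)R[z]_{\mathfrak q}\qquad\text{for every }\mathfrak q\in W.\tag{7}$$

To prove the lemma we may assume that $S$ is local and $IS\ne S$. The residue field of $S$ is infinite and $\ell(IS)\le\ell$. Thus any reduction of $IS$ contains a reduction $J_\lambda$ with $\lambda$ a matrix over $S$. The map $R[z]\to S$, $z\mapsto\lambda$, factors through $R[z]_{\mathfrak q}$ for some $\mathfrak q\in W$. Now (7) gives $f\in J_\lambda$. ∎

**Proof of Theorem A.** (1) Write $\eta=\sum_{j=1}^Nz^{\gamma_j}\eta_j$ with distinct monomials $z^{\gamma_j}$ and $\eta_j\in H_{-\ell}$. For general $\lambda_1,\dots,\lambda_N$, we have $h(\lambda_i)\notin\mathfrak m$ for all $i$, and the matrix $(\lambda_i^{\gamma_j})$ is invertible.

If $f\in\bigcap_i(J_{\lambda_i}R_{\mathfrak m}\cap R)$, then $ft$ kills every $\eta(\lambda_i)$ by (5), and hence every $\eta_j$. With (6) and Lemma 4.1 we obtain
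$$\operatorname{core}(I)\subseteq\bigcap_i(J_{\lambda_i}R_{\mathfrak m}\cap R)\subseteq C\subseteq\operatorname{core}(I).$$
This proves part 1 and shows that $\operatorname{core}(I)=C$.

(2) Choose $e$ such that $x_i^e$ and $x_i^{e+1}$ have the same kernel on $H_{1-\ell}$ for all $i$. For $v\in\mathbb N^d$, put $v_i'=\min(v_i,e)$. Then $x^v$ and $x^{v'}$ have the same kernel on $H_{1-\ell}$.

Let $m_1,\dots,m_s$ be the monomial generators of $I$. There are only finitely many polynomials $x^{v'}m_jt\cdot\eta\in H_{1-\ell}[z]$. For general $\lambda$, none of the nonzero ones vanishes at $\lambda$, and $h(\lambda)\notin\mathfrak m$.

Suppose $x^vm_j\in J_\lambda R_{\mathfrak m}$. By (5), $x^{v'}m_jt\cdot\eta(\lambda)=0$. By the choice of $\lambda$ we get $x^{v'}m_j\in C$, and so $x^vm_j\in C$. Thus $\operatorname{mono}(J_\lambda R_{\mathfrak m}\cap R)\subseteq\operatorname{core}(I)$. The reverse inclusion follows from (6), since the core is stable under the torus $(k^*)^d$ and is therefore monomial. ∎

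**Proof of Theorem B.** The second equality is Proposition 3.1(2) with $S=R_{\mathfrak m}$. If $f\in I$ and $ft\cdot H_{-\ell}=0$, then $f\in C=\operatorname{core}(I)$.

Conversely, let $f\in C$. Choose a minimal reduction $(a_1,\dots,a_\ell)$ of $I_{\mathfrak m}$ with reduction number $r=r(I_{\mathfrak m})$, and let $c_1,\dots,c_\ell\in I_{\mathfrak m}$ be arbitrary. Put
$$S=R_{\mathfrak m}[\varepsilon_1,\dots,\varepsilon_\ell]/(\varepsilon_1^{r+1},\dots,\varepsilon_\ell^{r+1}).$$
The elements $a_i'=a_i-\varepsilon_ic_i$ define the same open cover of $X_S$ as the $a_i$, so they generate a reduction of $IS$. By Lemma 4.1 it contains $f$. Expanding geometric series, we get
$$0=ft\cdot\xi(a')=\sum_{\alpha\in\{0,\dots,r\}^\ell}\varepsilon^\alpha\,ft\cdot[c_1^{\alpha_1}\cdots c_\ell^{\alpha_\ell};\alpha].$$
So every coefficient vanishes.

Since $r!$ is a unit, polarization shows that $I_{\mathfrak m}^q$ is generated by $q$-th powers for $q\le r$. Hence $ft\cdot[c;\alpha]=0$ whenever $|\alpha|=r$ and $c\in I_{\mathfrak m}^r$. By (3), $ft$ kills $(H_{-\ell})_{\mathfrak m}$. As $H_{1-\ell}$ embeds in its localization, $ft\cdot H_{-\ell}=0$. ∎

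## 5. The Newton polyhedron

Let $I$ be a monomial ideal with $\ell\ge2$, so that $B=k[\Sigma]$. For a nonempty face $F$ of $P$, let $\widehat F$ be the closed cone over $F\times\{1\}$. The faces of the cone $\mathbb R_{\ge0}\Sigma$ are the $\widehat F$ together with the faces of $\mathbb R^d_{\ge0}\times\{0\}$. The ring $B_F=k[\Sigma_F]$ is obtained from $B$ by inverting the monomials with exponent in $\widehat F$.

We use two variants of the Ishida complex [BH, §6.2]. Both have $B$ in cohomological degree zero, and their other terms are
$$\mathcal K^{j+1}=\bigoplus_{\substack{F\text{ compact}\\ \dim F=j}}B_F\quad(j\ge0),\qquad\qquad\mathcal N^j=\bigoplus_{\substack{F\text{ noncompact}\\ \dim F=j}}B_F\quad(1\le j\le d).$$
The differentials are inclusions multiplied by incidence signs. For $\mathcal K$ the signs come from the complex $\Delta$ of all compact faces. For $\mathcal N$ they come from the polytope $P\cap\{|v|=c\}$, where $|v|=\sum v_i$ and $c\gg0$. The nonempty faces of this polytope correspond to the noncompact faces of $P$.

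Recall that the compact faces of a nonempty pointed polyhedron form a contractible complex (see [MS, Lemma 4.18]).

**Lemma 5.1.** *There are multigraded isomorphisms $H^i(\mathcal K)\cong H^i_{B_+}(B)$ and $H^i(\mathcal N)\cong H^i_{\mathfrak mB_+}(B)$.*

*Proof.* Both complexes consist of flat modules. Using a multigraded injective resolution of $B$, it suffices to show that the natural maps
$$\Gamma_{B_+}(E)\to\mathcal K\otimes E,\qquad\Gamma_{\mathfrak mB_+}(E)\to\mathcal N\otimes E$$
are quasi-isomorphisms when $E$ is the multigraded injective hull of $B/\mathfrak q$ for a monomial prime $\mathfrak q$.

The monomials outside $\mathfrak q$ are those with exponent in some face $\tau$ of the cone. We have $B_F\otimes E=E$ if $\widehat F\subseteq\tau$, and $B_F\otimes E=0$ otherwise.

If $\mathfrak q\supseteq B_+$, both sides of the first map are $E$ in degree zero. Otherwise $\Gamma_{B_+}(E)=0$ and $\tau=\widehat{F_0}$ for some face $F_0$. Then $\mathcal K\otimes E$ is the augmented cochain complex, with coefficients in $E$, of the complex of compact faces of $F_0$. So it is exact.

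If $\mathfrak q\supseteq\mathfrak mB_+$, both sides of the second map are $E$ in degree zero. Otherwise $\Gamma_{\mathfrak mB_+}(E)=0$ and $\tau=\widehat{F_0}$ with $F_0$ noncompact. Then $\mathcal N\otimes E$ is the augmented cochain complex of the polytope $F_0\cap\{|v|=c\}$, which is exact. ∎

**Proof of Theorem C.** (1) For $n<0$, the degree $(w,n)$ part of $\mathcal K$ is the cellular cochain complex of the pair $(\Delta,\Delta(w,n))$, shifted by one. Since $\Delta$ is contractible,
$$H_{(w,n)}\cong H^{\ell-1}(\Delta,\Delta(w,n);k)\cong\widetilde H^{\ell-2}(\Delta(w,n);k).$$
Multiplication by $x^vt$ from degree $(w,-\ell)$ to degree $(w+v,1-\ell)$ is the inclusion of relative cochain complexes. It therefore corresponds to restriction along $\Delta(w+v,1-\ell)\subseteq\Delta(w,-\ell)$. Now apply Theorem B.

(2) Here $Z=\{\mathfrak m\}$. So restriction from $X$ to $Y$ is the natural map
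$$\rho:H\longrightarrow H^d_{\mathfrak mB_+}(B).$$
By Theorem B and Proposition 3.1(3), $x^v$ lies in the core if and only if $x^vt$ kills $\rho(H_{-d})$.

By Lemma 5.1,
$$H^d_{\mathfrak mB_+}(B)=k[\mathbb Z^{d+1}]\Big/\sum_{G\text{ noncompact facet}}B_G.$$
In $t$-degree $-n$ this module has the basis $x^{-u}t^{-n}$ with $u\in\Omega_n^\circ$.

Let $\mathfrak M=\mathfrak mB+B_+$. The usual Ishida complex [BH, Theorem 6.2.5] presents $H^{d+1}_{\mathfrak M}(B)$ as the analogous quotient, taken over all facets of the cone. The facet $\mathbb R^d_{\ge0}\times\{0\}$ contributes nothing in negative $t$-degree. So $H^{d+1}_{\mathfrak M}(B)_{-d}$ has the basis $x^{-u}t^{-d}$ with $u\in\Omega_d$.

The modules $H^i_{\mathfrak mB}(B)$ vanish in negative $t$-degree, and $H^{d+1}_{B_+}(B)=0$. The Mayer–Vietoris sequence thus gives a multigraded exact sequence
$$H_{-d}\xrightarrow{\ \rho\ }H^d_{\mathfrak mB_+}(B)_{-d}\longrightarrow H^{d+1}_{\mathfrak M}(B)_{-d}\longrightarrow0.$$
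Comparing multidegrees, we see that $\rho(H_{-d})$ is spanned by the $x^{-u}t^{-d}$ with $u\in\Omega^\circ_d\setminus\Omega_d$. It is killed by $x^vt$ exactly when
$$(v+\Omega^\circ_{d-1})\cap(\Omega_d^\circ\setminus\Omega_d)=\emptyset.$$
Since $(v,1)\in\Sigma$, we always have $v+\Omega^\circ_{d-1}\subseteq\Omega^\circ_d$. So the condition says that $v+\Omega^\circ_{d-1}\subseteq\Omega_d$. ∎

Write $\mathbf 1=(1,\dots,1)$, and let $\operatorname{adj}$ denote the adjoint (multiplier) ideal.

**Corollary 5.2.** *Let $\operatorname{char}k=0$ and $d\ge2$, and let $I$ be a monomial ideal.*

1. *Suppose $I$ is $\mathfrak m$-primary. A monomial $x^v\in I$ lies outside $\operatorname{core}(I)$ if and only if there are $n\ge0$ and $a_1,\dots,a_{n+d}\in\mathcal A$, all on one compact facet of $P$, such that*
$$x^{a_1}\cdots x^{a_{n+d}}\in x_1\cdots x_d\,x^v\,I^n.$$
2. *Suppose $I$ is normal, satisfies $(*)$, and has $\ell=d$. Then*
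$$\operatorname{core}(I)=I\cap\Big(\operatorname{adj}(I^d):\big(\operatorname{adj}(I^{d-1}):\mathfrak m^\infty\big)\Big).$$

*Proof.* (1) Condition $(*)$ is automatic and $\ell=d$. The noncompact facets are $G_i=P\cap\{w_i=0\}$, and $\Sigma_{G_i}=\{(w,n):w_i\ge0\}$. Hence $\Omega^\circ_{d-1}=\mathbf 1+\mathbb N^d$. Also $\Omega_d+\mathbb N^d\subseteq\Omega_d$. By Theorem C(2), $x^v$ lies outside the core exactly when $(-v-\mathbf 1,-d)\in\Sigma_G$ for some compact facet $G$. This is the stated condition.

(2) By normality, for each facet $G$ the set $\Sigma_G$ consists of all lattice points of the half-space defined by $\widehat G$. So $\Omega_n$ is the set of interior lattice points of $nP$. By Howald's theorem [Ho], $\Omega_n-\mathbf 1$ is the exponent set of $\operatorname{adj}(I^n)$.

A facet is noncompact exactly when its normal vector has a zero coordinate. So $u\in\Omega_n^\circ$ if and only if $u+qe_i\in\Omega_n$ for all $i$ and $q\gg0$. As $d\ge2$, this forces $u\ge\mathbf 1$. Thus $\Omega_n^\circ-\mathbf 1$ is the exponent set of $\operatorname{adj}(I^n):\mathfrak m^\infty$. Apply Theorem C(2). ∎

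## 6. Lex-segment ideals

**Proof of Theorem D.** By [FMPU, Remark 6.4 and Proposition 6.5], the ideal $L$ has $\ell=d$ and satisfies $(*)$. By [FMPU, Theorem 6.9], $L\mathfrak m^{d(\delta-2)+g-\delta+1}\subseteq\operatorname{core}(L)$. Since $L$ is generated in degree $\delta$, it remains to show that every $x^v\in\operatorname{core}(L)$ has $|v|\ge d(\delta-2)+g+1$.

Because $L$ is a lex-segment ideal of height $g$, it contains $x_g^\delta$ and $(x_1,\dots,x_{g-1})\mathfrak m^{\delta-1}$. We claim that
$$u=\mathbf 1+(d-g)e_1\in\Omega^\circ_{d-1}.$$

Let $G$ be a noncompact facet, given by an inequality $\nu(w)=\sum\nu_jw_j\ge b$. All $\nu_j$ and $b$ are nonnegative, and $\nu_i=0$ for some $i$. Every $(w,n)\in\Sigma_G$ satisfies $\nu(w)\ge nb$. So it suffices to show that $\nu(u)>(d-1)b$.

This is clear if $b=0$. Suppose $b>0$. For $j<g$, the monomial $x_jx_i^{\delta-1}\in L$ gives $\nu_j\ge b$. The monomial $x_g^\delta\in L$ gives $\nu_g>0$. Since $g\ge2$,
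$$\nu(u)\ge(d-g)\nu_1+\nu_1+\dots+\nu_{g-1}+\nu_g>(d-1)b.$$
This proves the claim. Theorem C(2) now gives $v+u\in\Omega_d$.

The points $(\delta-1)e_1+e_i$, for $1\le i\le d$, lie in $\mathcal A$ and are affinely independent. So $G_0=P\cap\{|w|=\delta\}$ is a facet. The vectors $((\delta-1)e_1+e_i,1)$ generate the lattice $\{(w,n):|w|=n\delta\}$, and hence
$$\Sigma_{G_0}=\{(w,n)\in\mathbb Z^{d+1}:|w|\ge n\delta\}.$$
Thus $v+u\in\Omega_d$ forces $|v|+|u|>d\delta$. As $|u|=2d-g$, we get $|v|\ge d(\delta-2)+g+1$. ∎

## 7. A counterexample without residual hypotheses

Let $I$ be generated by monomials $f_j$ of one degree. Its *graded core* is the intersection of its homogeneous reductions. Let $J_z=(b_1,\dots,b_\ell)\subset R[z]$. In this section $h\in k[z]$ denotes the irreducible polynomial that defines the locus where $J_\lambda$ is not a reduction [FMPU, Proposition 5.2].

Conjecture 5.5 of [FMPU] asserts that the graded core equals $(\operatorname{mono}(J_z):h^\infty)\cap R$. Here $\operatorname{mono}(J_z)\subseteq J_z$ is formed with coefficients in $k[z]$. The following example disproves it.

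**Proposition 7.1.** *Let $I=(f_1,f_2,f_3,f_4)=(x^4,x^3y,xw^3,w^4)\subset R=k[x,y,w]$. Then $x^4y^3$ lies in the graded core of $I$, but not in $J_z:h^\infty$.*

*Proof.* The special fiber ring is $k[T_1,\dots,T_4]/(T_3^4-T_1T_4^3)$, so $\ell=3$. For a nonzero linear functional $p$ on $I_4$, put $p_j=p(f_j)$, and let $J(p)$ be the ideal generated by $\ker p$. It is a reduction exactly when $p_3^4\ne p_1p_4^3$. Every homogeneous reduction contains such a $J(p)$.

If $p_1=0$, then $x^4\in J(p)$. Otherwise we may take $p_1=1$, and then
$$J(p)=\big(x^3(y-p_2x),\ xw^3-p_3x^4,\ w^4-p_4x^4\big).$$
Since $p_3^4\neq p_4^3$, the last two generators are coprime binary quartics, so their ideal contains $(x,w)^7$. Thus $x^4y^3\equiv p_2^3x^7\equiv0$ modulo $J(p)$. This proves the first assertion.

Let $k[\varepsilon]$ be the ring of dual numbers. Make $M=k[\varepsilon][y]$ an $R[\varepsilon]$-algebra by $x\mapsto\varepsilon y$, $y\mapsto y$, $w\mapsto0$. There is an $R[\varepsilon]$-linear map
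$$\psi:IR[\varepsilon]\to M,\qquad(f_1,f_2,f_3,f_4)\mapsto(\varepsilon,1,1,0).$$
To see this, recall that the syzygies of a monomial ideal are generated by the pairwise ones. Both sides of $yf_1=xf_2$ map to $\varepsilon y$. The other five pairwise syzygies are
$$w^3f_1=x^3f_3,\quad w^4f_1=x^4f_4,\quad w^3f_2=x^2yf_3,\quad w^4f_2=x^3yf_4,\quad wf_3=xf_4,$$
and in each of them both sides map to zero.

Specialize $z$ to the matrix $\lambda$ over $k[\varepsilon]$ that gives the generators $f_1-\varepsilon f_2$, $f_3-f_2$, $f_4$. At $\varepsilon=0$ they generate the reduction $J(0,1,1,0)$, so $h(\lambda)$ is a unit. If $x^4y^3$ lay in $J_z:h^\infty$, it would therefore lie in $J_\lambda$. But $\psi(J_\lambda)=0$, whereas $\psi(x^4y^3)=\varepsilon y^3\ne0$. ∎
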